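# Time Lower Bounds for Simulated Annealing on the Traveling Salesman Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulated Annealing (SA) was introduced in the 1980s with the traveling salesman problem (TSP) as its showcase. Yet the known lower bounds for SA on this problem concern only exact optimization. They leave open whether SA, run for polynomially many steps, is a constant-factor approximation algorithm for metric TSP.

We show that it is not. We consider the standard algorithm, with 2-opt moves and a uniformly random initial tour. For every $k$ we construct $n$-city metric instances on which, under every cooling schedule and with high probability, all tours seen in $n^k$ steps exceed the optimum by a factor $(\log n)^{\Omega(1/k^2)}$. For schedules that cool gradually, such as geometric cooling with $n^2$ steps per temperature, we obtain a factor $n^{\Omega(1/k^3)}$. The instances are built with the blow-up technique that Chen, Mikulincer, Reichman and Wein developed for independent sets.

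## 1 Introduction

Simulated Annealing [KGV83, Čer85] is a randomized local search method. It repeatedly proposes a random modification of the current solution. A proposal that raises the cost by $\Delta>0$ is accepted with probability $e^{-\Delta/T}$, where the temperature $T$ decreases during the run. Both founding papers demonstrated the method on the TSP by reversing segments of a tour, an operation known as a 2-opt move. The TSP has been a standard benchmark for SA ever since [JM97].

With slow enough cooling SA converges to an optimum [Haj88], but the time this takes can be exponential. Understanding what it achieves in polynomial time is a long-standing challenge [BT93, AV94, JS96]. For metric TSP, where a simple algorithm has ratio $3/2$ [Chr76], the most basic form of the question is the following.

> Is there a cooling schedule with which SA finds a constant-factor approximation in polynomially many steps?

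The known negative results do not answer it. There are 2-opt local optima that are $\Omega(\sqrt n)$ times longer than the optimal tour [CKT99]. However, SA starts from a random tour and need not come near any particular local optimum. There are also instances where the fixed-temperature process needs exponential time to reach an optimal tour [Sas91, Mee07]. These concern exact solutions, and on the instances of [Mee07] a suitable cooling schedule succeeds.

Chen, Mikulincer, Reichman and Wein [CMRW23] overcame similar difficulties for the maximum independent set problem. Their key idea is to replace vertices of a small base graph by large groups of interchangeable copies. Uniform proposals in the large graph then induce a heavily skewed process on the base graph, and no choice of temperature removes the skew. In this paper we carry that idea over to tours and answer the question above in the negative.

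### 1.1 Our results

The algorithm is defined in Section 3. A *cooling schedule* is any non-increasing sequence of temperatures fixed before the run. It may depend on the instance. We write $X_i$ for the tour after $i$ steps, $\mathrm{len}(X_i)$ for its length and $\mathrm{OPT}$ for the optimal length. In both theorems $c>0$ is a universal constant.

**Results for arbitrary cooling schedules.** Our first result places no further restriction on the schedule.

**Theorem 1.** *For every integer $k\ge1$ there is a sequence of metric TSP instances, with $n\to\infty$ cities, such that uniformly over all cooling schedules,*
$$\mathbb P\Big(\min_{i\le n^k}\mathrm{len}(X_i)\ge(\log n)^{c/k^2}\cdot\mathrm{OPT}\Big)=1-o(1).$$

Thus no polynomial running time and no cooling schedule give a bounded approximation ratio. The bound applies to the best tour seen during the run. It covers logarithmic and geometric cooling, sudden quenches, and the Metropolis process at any fixed temperature.

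**Results for gradual cooling.** In practice SA is started hot and held at each temperature for many steps. Call a cooling schedule *gradual* if $T_1\ge1$ and $T_{i+n^2}\ge T_i/2$ for all $i$. Our instances have diameter greater than $1$, so the first condition holds whenever the initial temperature is at least the diameter. The second allows the temperature to halve about once per sweep of the 2-opt neighborhood.

**Theorem 2.** *For every integer $k\ge1$ there is a sequence of metric TSP instances, with $n\to\infty$ cities, such that uniformly over all gradual cooling schedules,*
$$\mathbb P\Big(\min_{i\le n^k}\mathrm{len}(X_i)\ge n^{c/k^3}\cdot\mathrm{OPT}\Big)=1-o(1).$$

We have not optimized the exponents. We prove the polynomial ratio only for gradual schedules, and neither theorem covers reheating or temperatures chosen in response to the run.

### 1.2 Proof approach

We take a base graph $H$ with no cycle shorter than $2L+2$, where $L=\Theta(k)$. Each vertex is replaced by a large *cloud* of nearly coincident cities. If $H$ has $m$ vertices, then $\mathrm{OPT}\le2m$. Route every tour edge along a shortest path of $H$, and call an edge of $H$ *odd* if it is used an odd number of times. A tour is at least as long as its number of odd edges. We show that SA ends up with many more than $m$ odd edges and cannot get rid of them.

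Because the cycles of $H$ are long, parities change only in moves that involve tour edges of total length more than $L$. The blow-up makes such moves rare. Once the temperature is low, almost all tour edges lie inside clouds. A long edge can be cut in two, at no cost, by pairing it with any edge inside a cloud on its route. To grow, it needs a scarce partner or an uphill move. If a fraction of about $\rho$ of the tour edges run between clouds, parities therefore change at a rate proportional to $\rho^{L+1}$. They freeze while $\rho$ is still so large that the tour is very long.

It remains to show that the parities freeze in a bad state. Just before they freeze, every edge of $H$ is used many times, so the dynamics should be nearly blind to parity. Since the process may be far from equilibrium, we prove this by direct estimates. A bound on factorial moments shows that no particular cycle is flipped too often. A matching lower bound on the total number of flips is harder, because whether two edges can merge depends on their orientations along the tour. We avoid analyzing orientations by building $H$ around a tree of large degree. A tour enters each cloud as often as it leaves it, so an edge growing away from the root always has many correctly oriented partners.

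## 2 Further Related work

The closest work is [CMRW23], from which we take the clouds and the plan of a burn-in phase followed by a barrier. There, a cloud that has become occupied rarely becomes empty, which reduces SA to a greedy process. Here the quantity that becomes irreversible is the parity with which the tour uses each edge of the base graph. Other lower bounds for SA and the Metropolis process concern matchings [SH88] and planted cliques [Jer92, CMZ25]. On the positive side, SA approximates minimum spanning trees arbitrarily well in polynomial time [DRW22]. Skachkov and Dorn [SD26] recently obtained an approximation scheme from the Metropolis process on minor-free graphs.

For local search on the TSP, Chandra, Karloff and Tovey [CKT99] built bad $k$-opt local optima from graphs of large girth with duplicated vertices. Zhong [Zho20] sharpened their bounds, and the worst ratio of a 2-opt local optimum is exactly $\sqrt{n/2}$ [HZZ20]. Our use of girth comes from [CKT99]. Those results show that bad tours exist, whereas we must show that a random process reaches one.

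Three further ingredients have older sources. The base graph is built greedily, in the manner of Erdős and Sachs [ES63]. The moment bound is modeled on the product-form Poisson laws of reaction networks [ACK10]. The picture of topological defects frozen in by cooling is that of Kibble and Zurek [Kib76, Zur85]. The only outside result used in the proofs is Azuma's inequality.

## 3 Simulated Annealing on Tours

A tour is an oriented Hamiltonian cycle on the $n$ cities. The input includes a cooling schedule $\infty\ge T_1\ge T_2\ge\dots\ge0$. The initial tour $X_0$ is uniformly random, and step $i$ is as follows.

1. Choose a uniformly random pair of distinct tour edges $b\to b'$ and $c\to c'$.
2. Propose to replace them by $\{b,c\}$ and $\{b',c'\}$, reversing one of the two paths between them. If the edges share a city, this changes nothing.
3. Let $\Delta$ be the change in length. Accept if $\Delta\le0$, and otherwise accept with probability $e^{-\Delta/T_i}$.

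## 4 Failure of Simulated Annealing for Finding Short Tours

We prove both theorems together. They differ only in the size of the clouds and in the analysis of the burn-in phase.

### 4.1 Construction of the hard instance

**Parameters.** Fix $k$ and put $L=6k+10$. Let $D$ be a large integer, $K=D^4$ and $N=K^L$. Asymptotic notation refers to $D\to\infty$, and implicit constants may depend on $k$ unless stated otherwise.

**The base graph.**

**Lemma 3.** *There is a graph $H$ with the following properties.*

1. *It consists of a complete $K$-ary tree of depth $L$ with root $o$, and at most $N$ further vertices, called sinks, which are adjacent only to leaves.*
2. *Each leaf is adjacent to exactly $D$ sinks. Each sink is adjacent to between $1$ and $2D$ leaves.*
3. *Every cycle of length at most $2L+2$ consists of two paths of length $L+1$ from $o$ to the same sink.*

*Proof.* Start with the tree and $N$ isolated sinks. While some leaf $x$ has fewer than $D$ sinks, join it to a sink $z$ of degree less than $2D$ such that no $x$–$z$ path of length at most $2L+1$ avoids $o$. An $x$–$z$ path through $o$ has length at least $2L+1$, so property 3 is preserved.

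We check that such a $z$ exists. At most $N/2$ sinks have degree $2D$. A path from $x$ to a sink that avoids $o$ is a sequence of leaf-to-leaf segments followed by one final edge, for which there are at most $D$ choices. A tree segment has length $2j$ with $j\le L-1$, and can end at no more than $K^j$ leaves. A segment through a sink has length $2$ and at most $2D^2\le K$ choices. Two tree segments cannot be consecutive, so if the segments have total length $2L$, one of them passes through a sink. There are at most $3^L$ sequences of segment kinds and lengths. Hence at most $3^L\cdot2D^3K^{L-1}<N/2$ sinks are excluded by paths.

Finally, delete the isolated sinks. ∎

We call the cycles in property 3 *short*, and the edges between leaves and sinks *outer*. Let $m\le3N$ be the number of vertices of $H$, and let $d$ be its shortest-path metric. The graph is bipartite and has diameter at most $2L+2$. Vertices at distance at most $L$ are joined by a unique geodesic. The geodesics from $o$ to a sink $z$ are internally disjoint, and there is one for each outer edge at $z$.

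**The instance.** Put
$$\varepsilon=m^{-40(L+1)},\qquad \xi=\begin{cases}\exp(-\varepsilon^{-4})&\text{for Theorem 1},\\ \varepsilon^{13}&\text{for Theorem 2},\end{cases}\qquad a=\lceil\xi^{-8L}\rceil .$$
In particular $m\le a^{1/(320L^2)}$. Replace each vertex of $H$ by a cloud of $a$ cities, so that $n=ma$. Distinct cities in clouds $u$ and $v$ are at distance $d(u,v)+1/n$. This is a metric.

The length of a tour is $\ell+1$, where $\ell$ is the sum of $d$ over its edges. The term $1/n$ does not affect the algorithm. Walking around a spanning tree of $H$ shows that
$$\mathrm{OPT}\le 2m\le6N.\tag{1}$$

**Edges and moves.** The *type* of a tour edge is the unordered pair $\gamma=\{u,v\}$ of clouds containing its ends. We write $|\gamma|=d(u,v)$, and $M(\gamma)$ for the number of tour edges of type $\gamma$. An edge or type is a *loop*, a *unit* or *long* according as $|\gamma|=0$, $|\gamma|=1$ or $|\gamma|\ge2$. Unit types are identified with edges of $H$.

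A move with *pattern* $(u,v,x,y)$ acts on tour edges $u\to v$ and $x\to y$, called its *parents*. It creates edges of types $\{u,x\}$ and $\{v,y\}$. Its *order* is
$$\max\{d(u,v)+d(x,y),\ d(u,x)+d(v,y)\}.$$
Its cost $\Delta$ is even, because $H$ is bipartite. We distinguish three kinds of moves.

- A move is *trivial* if it changes no count $M(\gamma)$.
- A *split* acts on an edge of type $\{u,v\}$ and a loop at an interior vertex $w$ of a $u$–$v$ geodesic. It creates $\{u,w\}$ and $\{w,v\}$ at zero cost, whatever the orientations.
- All other moves are *slow*. A slow move with a loop as a parent has $\Delta\ge2$.

**Time.** Let each step take time $h=a/\binom n2\le1/a$. All times are multiples of $h$, and we ignore rounding. We follow the process until time $t_{\max}=n^k$, repeating the last temperature after step $n^k$. Let $\mathcal F_t$ be the history up to time $t$. Let $\theta_t=e^{-1/T}$, where $T$ is the temperature used at time $t$.

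The *rate* of an event is its conditional probability in the next step, divided by $h$. Thus each pair of tour edges is proposed at rate $1/a$. The *drift* of a process $x$ is
$$\mathcal Dx(t)=\mathbb E[x(t+h)-x(t)\mid\mathcal F_t]/h.$$
An event holds *with overwhelming probability* (w.o.p.) if its probability is $1-n^{-\omega(1)}$. Put $B=\lceil\log^2n\rceil$ and $\zeta=a^{-0.45}$.

**A simple barrier lemma.**

**Lemma 4.** *Let $Y$ be a function of the tour that changes by $O(1)$ in each move. Let $b$ be deterministic with $|b(t+h)-b(t)|\le h$, and let $x=\pm(Y/a-b)$. W.o.p. the following holds for all $s<t\le t_{\max}$. If $x(s)\ge\zeta$, and $\mathcal Dx\ge\zeta$ at every time in $[s,t)$ at which $0<x<\zeta$, then $x>0$ on $[s,t]$.*

*Proof.* By Azuma's inequality and a union bound, w.o.p. the martingale part of $Y/a$ changes by at most
$$O\big(\sqrt{r/h}\,\log n\big)/a\le a^{-0.48}\sqrt r$$
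on every time interval of length $r$.

Suppose that $x$ reaches a non-positive value, and consider the interval that starts one step after its last previous visit to $[\zeta,\infty)$. On this interval $x$ starts above $\zeta/2$ and has drift at least $\zeta$. It therefore ends at a value of at least $\zeta/2+\zeta r-a^{-0.48}\sqrt r>0$, a contradiction. ∎

### 4.2 Analysis of the burn-in phase

Let $t_a$ be the first time at which $\theta_t\le\varepsilon^3$, and let $t_b=t_a+\varepsilon^{-3}$. These times are deterministic and may be infinite. All statements below concern times up to $t_{\max}$.

**Lemma 5 (Burn-in phase).** *W.o.p., $M(e)\ge\xi a$ for every edge $e$ of $H$ and every $t\le t_b$. Moreover, w.o.p. for every $t\ge t_b$,*
$$\ell\le\varepsilon a.\tag{R1}$$

*Proof.* In a random tour $M(e)$ has mean at least $2a/m$, and exchanging two cities changes it by at most $4$. By Azuma's inequality, w.o.p. $M(e)\ge a/m$ at time $0$.

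Let $e=\{u,v\}$. There are $a^2$ pairs of tour edges with tails in $u$ and in $v$ respectively. The move on such a pair creates an edge of type $e$, and it has $\Delta\le2$ by the triangle inequality. Each existing edge is proposed at rate at most $m$. So $y=M(e)/a$ satisfies
$$\mathcal Dy\ge\theta_t^2-my.$$

For Theorem 1, apply Lemma 4 to $y-b$, where $b=\varepsilon^7$ until time $t_a$ and $b(t+h)=(1-2mh)b(t)$ from then until $t_b$. Near the barrier, the drift of $y-b$ is at least $\varepsilon^6/2$ before $t_a$ and at least $mb/2$ afterwards. Also $b(t_b)\ge\varepsilon^7\exp(-3m\varepsilon^{-3})\ge\xi$.

For Theorem 2, the interval $[t_a,t_b]$ contains fewer than $n^2$ steps and $\theta_0>\varepsilon^3$. Gradualness then gives $\theta_t\ge\varepsilon^6$ for $t\le t_b$. So the constant barrier $b=\varepsilon^{13}$ works.

We turn to (R1). Let $Q\ge\ell/(2L+2)$ be the number of non-loop edges. At least $Q^2/(2m^2)-Q/2$ pairs of them have the same type and the same orientation. The move on such a pair creates two loops and lowers $\ell$ by at least $2$. For $t\ge t_a$, an uphill proposal raises $\ell$ in expectation by $\Delta\theta_t^\Delta\le\theta_t$. Hence
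$$\mathcal D(\ell/a)\le-\frac{(\ell/a)^2}{(2L+2)^2m^2}+\frac ma+m^2\varepsilon^3 .$$
This is at most $-2\varepsilon^2/m^3$ when $\ell/a\ge\varepsilon/2$. Since always $\ell/a\le m^2$, we may apply Lemma 4 from time $t_a$ to $b-\ell/a$, where
$$b(t)=\max\{\varepsilon,\ 2m^2-(t-t_a)\varepsilon^2/m^3\}.$$
This barrier equals $\varepsilon$ from time $t_b$ on. ∎

Under (R1), every cloud contains between $(1-\varepsilon)a$ and $a$ loops.

### 4.3 Analysis of the dilute phase

We next show that all the unit counts follow one deterministic curve. Put $\rho_{t_b}=m^{-20}/4$ and
$$\rho_{t+h}=\rho_t+h(\theta_t^2-\rho_t^2),$$
until the first time $t_f$ at which $\rho_t\le a^{-1/5}$. From $t_f$ on, keep $\rho_t$ constant. Since $\theta_t$ is non-increasing, induction gives
$$\theta_t\le\rho_t,\qquad (1-h\rho_t)\rho_t\le\rho_{t+h}\le\rho_t.\tag{2}$$
Write $\lambda_t=4\rho_t$. We will prove that
$$M(e)\le\lambda_ta\quad\text{for every edge $e$ of $H$}.\tag{R2}$$

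For $\sigma\le1/8$, define $\mu_\sigma(\gamma)=a$ if $\gamma$ is a loop, and $\mu_\sigma(\gamma)=a(8\sigma)^{|\gamma|}/8$ otherwise. Suppose $\theta_t\le\sigma$, and consider a move of order $j$ with parent types $\alpha,\alpha'$. Then
$$\frac{\mu_\sigma(\alpha)\mu_\sigma(\alpha')}{a}\cdot(\text{acceptance probability})\le a(8\sigma)^j.\tag{3}$$

For a list $\Gamma=(\gamma_1,\dots,\gamma_r)$ of long types, let $F_\Gamma$ be the number of $r$-tuples of distinct tour edges with these types. For the empty list, $F_\Gamma=1$.

**Lemma 6 (Moments).** *Fix $s\ge t_b$ and let*
$$\sigma_t=\max\Big\{\lambda_t,\ m^{-20}\big(1-\tfrac h{8L+8}\big)^{(t-s)/h}\Big\}.$$
*Let $A_t$ be the event that (R1) and (R2) hold throughout $[s,t]$. Then for every list $\Gamma$ and every $t\ge s$,*
$$\mathbb E\big[F_\Gamma(t)\mathbf 1_{A_t}\mid\mathcal F_s\big]\le\prod_{i=1}^r\mu_{\sigma_t}(\gamma_i).$$
*Moreover, $\sigma_t=\lambda_t$ if $s=t_b$ or $t\ge s+B$.*

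*Proof.* The last sentence follows from (2) and $\lambda_t\ge a^{-1/5}$.

Denote the two sides of the inequality by $f_\Gamma(t)$ and $\mu_t(\Gamma)$. We use induction on $t$, for all lists at once. We may assume $1\le r\le\varepsilon a$, since for larger $r$ we have $F_\Gamma=0$ under (R1). At time $s$, (R1) gives $M(\gamma)\le\varepsilon a\le\mu_{\sigma_s}(\gamma)$ for every long $\gamma$.

For the inductive step, write $\sigma=\sigma_t$ and disregard trivial moves. Let $I_i\ge1$ be the number of interior vertices of geodesics between the ends of $\gamma_i$, and let $I=\sum_iI_i$. On $A_t$, each tuple is destroyed by splits at rate at least $I/2$.

A tuple is created when a move supplies one or two of its edges. We count the choices of parents as follows. A parent that is a loop or a unit, of type $\alpha$, can be chosen in at most $\mu_\sigma(\alpha)$ ways. A long parent is appended to the list of the remaining edges, and the induction hypothesis applies to the new list. In either case the parent contributes a factor $\mu_\sigma(\alpha)$ to the expectation.

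*One new edge.* Let it have type $\gamma_i=\{u,v\}$. The parents have types $\{u,u'\}$ and $\{v,v'\}$, and the other new edge has type $\{u',v'\}$. The order is at least $|\gamma_i|$. Equality holds only if $u'=v'$ lies on a $u$–$v$ geodesic, and the move is trivial unless this vertex is interior. Each of these $I_i$ cases contributes at most $\mu_t(\Gamma)/8$ to the expected creation rate, by the definition of $\mu_\sigma$. Each of the at most $m^2$ other cases has larger order and supplies at most two edges of type $\gamma_i$. By (3), it contributes at most $128\sigma\mu_t(\Gamma)$.

*Two new edges.* Let them have types $\gamma_i$ and $\gamma_j$. There are two choices of parent types, and the order is at least $|\gamma_i|+|\gamma_j|$. By (3), each choice contributes at most $64\mu_t(\Gamma)/a$.

Since $hI\le1$, we conclude that
$$f_\Gamma(t+h)\le\mu_t(\Gamma)\Big(1-\frac{hI}2+\frac{hI}8+128h\sigma m^2r+\frac{128hr^2}a\Big)\le\mu_t(\Gamma)\Big(1-\frac{hr}4\Big).$$
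The types in $\Gamma$ have total length at most $(2L+2)r$, and $\sigma_{t+h}\ge(1-\frac h{8L+8})\sigma_t$. So the right side is at most $\mu_{t+h}(\Gamma)$. ∎

From now on $\mu$ stands for $\mu_{\lambda_t}$, and we often drop the subscript $t$.

**Lemma 7 (Dilute phase).** *W.o.p., for every $t\ge t_b$, condition (R2) holds and*
$$M(\gamma)\le2\mu(\gamma)+B\quad\text{for every long }\gamma.\tag{R3}$$
*Moreover, w.o.p. for every $t\in[t_b,t_f]$ we have $\ell\ge a^{3/4}$ and*
$$M(e)\ge a\rho_t/20\quad\text{for every edge $e$ of $H$, provided that }\rho_t<a^{-1/(2L)}.\tag{R4}$$

*Proof.* Apply Lemma 6 with $s=t_b$ and with $\Gamma$ equal to $B$ copies of $\gamma$. If (R3) fails for $\gamma$, then $F_\Gamma\ge(2\mu(\gamma))^B$. By Markov's inequality and a union bound, w.o.p. (R3) holds at every time before the first failure of (R1) or (R2).

At such times, (3) shows that moves with a given pattern of order $j$ occur at rate at most
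$$4a(8\lambda)^j+O(B)\ \text{ in general},\qquad 4a(8\lambda)^j+O(\lambda B)\ \text{ for slow moves}.\tag{4}$$
For the second bound, note that in a slow move either no parent is a loop or the acceptance probability is at most $\theta^2$. Also, at such times there are $O(m^2a\lambda)$ non-loop edges and $O(m^2a\lambda^2)$ long edges.

Fix an edge $e$ of $H$. Let $M_2$ be the number of tour edges of length $2$ whose geodesic contains $e$, so that $M_2=O(ma\lambda^2)$. Put $\eta=m^{-8}$ and
$$y=\big(M(e)+(1-\eta)M_2\big)/a=M(e)/a+o(\rho).$$

*Upper bound.* By (4), moves of order at least $3$ contribute $o(\rho^2)$ to $\mathcal Dy$. Since $H$ has no 4-cycle, there are only four kinds of nontrivial moves of order at most $2$.

- Two loops become two units of the same type. For type $e$, this raises $ay$ by $2$, at rate between $(1-\varepsilon)^2a\theta^2$ and $a\theta^2$.
- Two units of the same type and orientation become loops. For type $e$, this lowers $ay$ by $2$, at rate between $(M(e)^2/4-M(e)/2)/a$ and $M(e)^2/(2a)$.
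- Two units merge into an edge of length $2$ and a loop. This lowers $ay$ by $0$ or $\eta$.
- An edge of length $2$ is split. This raises $ay$ by $\eta$, at rate between $M_2/2$ and $M_2$.

Therefore
$$\mathcal Dy\le2\theta^2-(M(e)/a)^2/2+o(\rho^2).$$
When $y$ is within $\zeta$ of $4\rho$, this is at most $2\theta^2-7\rho^2$. The drift of $4\rho-y$ is then at least $3\rho^2\ge\zeta$, both before and after $t_f$. By Lemma 4, w.o.p. $y<4\rho$ up to and including the first failure of (R1) or (R2). Together with Lemma 5, this shows that w.o.p. neither condition ever fails.

*Lower bound.* Here we need an error term proportional to $y$. Consider the losses other than those from the second kind of move above.

A unit of type $e$ merges with another unit at rate $O(m^2\lambda)$, and each such merge costs only $\eta$. Every other nontrivial move involving it is uphill or has a long partner. Such moves occur at rate $O(m^2\lambda^2)$. The total loss per unit is thus $o(\rho)$.

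An edge counted by $M_2$ takes part in slow moves at rate $O(m^2\lambda)=o(\eta)$. This loss is outweighed by the gain from splitting it. Hence
$$\mathcal Dy\ge\theta^2-y^2-o(\rho)\,y.$$

Define $\kappa_{t_b}=\xi$ and $\kappa_{t+h}=\min\{1/16,\ (1+h\rho_t/2)\kappa_t\}$. By (2), the quantity $\rho\kappa^3$ does not decrease as long as $\kappa<1/16$. So
$$\kappa_t<1/16\quad\text{implies}\quad\rho_t\ge\xi^4\ge a^{-1/(2L)}.\tag{5}$$
Before $t_f$, the barrier $\kappa\rho$ has drift at most $\kappa\theta^2-\kappa\rho^2/2$. When $y$ is within $\zeta$ of it, we get
$$\mathcal D(y-\kappa\rho)\ge\kappa\rho^2/3\ge\zeta.$$
Also $y\ge\xi\ge\kappa\rho+\zeta$ at time $t_b$, by Lemma 5. Lemma 4 now gives $y>\kappa\rho$ on $[t_b,t_f]$. This implies $\ell\ge a\xi\rho\ge a^{3/4}$ and, by (5), condition (R4). ∎

Every quantity that we average below is polynomially bounded, and there are polynomially many steps. We may therefore use (R1)–(R4) inside expectations at a total additive cost of $n^{-\omega(1)}$, which we omit. In particular, Lemma 6 with $s=t-B$ and inequality (3) give the following.

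**Corollary 8.** *Let $t\ge t_b+B$, and condition on $\mathcal F_{t-B}$. At time $t$, each long count $M(\gamma)$ has expectation at most $\mu(\gamma)$. Moves with a given pattern of order $j$ have expected rate at most $a(32\rho_t)^j$.*

### 4.4 The freezing of parities: Proof of Theorems 1 and 2

Both theorems follow from the next statement.

**Proposition 9.** *With probability $1-o(1)$, we have $\ell=\Omega(ND^{1/3})$ throughout the first $n^k$ steps.*

*Proof of Theorems 1 and 2.* By (1) and Proposition 9, the approximation ratio is at least $D^{1/4}$ for large $D$. With universal implicit constants, $m=D^{O(L)}$ and $1/\varepsilon=D^{O(L^2)}$. Hence $\log n=D^{O(L^2)}$ for Theorem 1, and $n=D^{O(L^3)}$ for Theorem 2. Since $L=O(k)$, the theorems follow. ∎

By Lemmas 5 and 7, w.o.p. $\ell\ge a^{3/4}$ until time $t_f$. This proves the proposition unless $t_f$ falls within the first $n^k$ steps, which we now assume.

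**The final window.** Put
$$p_t=a\rho_t^{L+1},\qquad\Lambda=D^{-1/2},\qquad R=\lceil D^{1/3}\rceil.$$
By (2), for $t_b\le t\le t_f$,
$$\sum_{t\le s<t_f}hp_s\ \ge\ \sum_{t\le s<t_f}a\rho_s^{L-1}(\rho_s-\rho_{s+h})\ \ge\ \frac aL\big(\rho_t^L-\rho_{t_f}^L\big).$$
So there is a last time $t^*$ at which the left side is at least $\Lambda$, and $\rho_{t^*}\le2a^{-1/L}$. By (2), $1/\rho$ grows by at most $2$ per unit of time. Hence $t^*-2B\ge t_b$, and
$$\rho_t\le3a^{-1/L}\quad\text{and}\quad p_t=O(\rho_t)\qquad\text{for }t\ge t^*-2B.\tag{6}$$
After $t_f$ we have $p_t\le a^{1-(L+1)/5}\le n^{-k}/a$. Therefore
$$\sum_{t^*\le t<t_f}hp_t\ge\Lambda,\qquad\sum_{t^*\le t\le t_{\max}}hp_t\le2\Lambda.\tag{7}$$

**Parities.** Fix a geodesic for every type. Call an edge of $H$ *odd* if it lies on the geodesics of an odd number of tour edges, and *even* otherwise. Let $w_z$ be the number of odd outer edges at the sink $z$, and put
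$$W=\sum_z\min\{w_z,R\}\le\ell.$$

The four geodesics involved in a move form a closed walk. If the order is at most $L$, this walk is shorter than every cycle, so no parity changes. Call a nontrivial move *critical* if its order is at least $L+1$. Call a tour *quiet* if all its edges have length at most $L$.

Let $\tau$ be the first time from $t^*-B$ on at which one of the following is observed.

- (a) The tour at time $t^*-B$ is not quiet, or a critical move occurs before $t^*$.
- (b) A critical move has order at least $L+2$.
- (c) Two slow critical moves occur within time $2B$ of each other.
- (d) An edge of length $L+1$ was created, and no edge of its type was split within time $B$.

**Lemma 10.** $\mathbb P(\tau\le t_{\max})=o(1)$.

*Proof.* Put $\bar\rho=3a^{-1/L}$. By Corollary 8, (6) and (7), events (a) and (b) have probability $O(m^4\bar\rho B)$, and the expected number of critical moves is $O(m^4)$.

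By (4) and (6), slow critical moves always have total rate
$$O(m^4\bar\rho B).\tag{8}$$
Hence (c) has probability $O(m^8\bar\rho B^2)$. In the absence of slow critical moves, an edge of length $L+1$ persists until it is split, which happens at rate at least $1/2$. So (d) adds $O(m^4e^{-B/2})$. All these bounds are $o(1)$. ∎

Before $\tau$, the critical moves come in isolated *episodes*. An episode begins with a slow move of order $L+1$ from a quiet tour. There are two cases.

If the new tour is quiet, the episode is over. The move's closed walk has length at most $2L+2$. So it either changes no parity or flips the parities along exactly one short cycle.

Otherwise the move creates an edge of length $L+1$ and a loop. By the triangle inequality, it merges two edges along some geodesic $P$. The next critical move splits the new edge along a geodesic $P'$ and ends the episode. The net effect is nothing if $P=P'$, and otherwise it is to flip the short cycle $P\cup P'$.

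In both cases, a flipped cycle contains all the clouds of the episode's first move. By (a), (c) and (d), if an episode begins at time $t$, then the parities just before it are those of time $t-B$.

**Few flips are harmful.** A short cycle has exactly two outer edges. They meet at a sink $z$ and determine the cycle. Call the cycle *dangerous* if both are odd and $w_z\le R+1$. Only the flip of a dangerous cycle can lower $W$, and it does so by at most $2$. At any time there are at most $N(R+1)^2$ dangerous cycles.

Let $J$ count the critical moves of order $L+1$, at times $t\ge t^*$, whose clouds all lie on a cycle that was dangerous at time $t-B$. Each cycle carries $O(1)$ patterns. By Corollary 8 and (7),
$$\mathbb EJ=O(NR^2\Lambda)=O(ND^{1/6}).\tag{9}$$
The episodes completed before $\tau$ lower $W$ by at most $2J$ in total.

**Many flips are helpful.** A *launch* through an outer edge $\{x,z\}$, where $x$ is a leaf, is a move that replaces edges of types $\{o,x\}$ and $\{x,z\}$ by edges of types $\{o,z\}$ and $\{x,x\}$.

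**Lemma 11.** *There is a constant $c_1>0$ such that for $t^*\le t<t_f$, conditionally on $\mathcal F_{t-B}$, the expected total rate of launches at time $t$ is at least $c_1NDp_t$.*

*Proof.* Regard the sinks adjacent to a leaf as its children. Let $v\ne o$ be a tree vertex with $g\in\{K,D\}$ children, and let $s\in[t-1,t]$. By (6), condition (R4) applies at time $s$. So at least $ga\rho_s/20$ tour edges join $v$ to its children.

The tour enters the cloud $v$ as often as it leaves it. Hence at least $ga\rho_s/40$ non-loop edges enter $v$. Of these, at most $4a\rho_s$ come from the parent of $v$, and $o(a\rho_s)$ are long. So at least $ga\rho_t/50$ edges enter $v$ from its children. In the same way, at least that many leave $v$ for its children.

Consider a tour edge of type $\{o,v\}$. If it is oriented $o\to v$, pair it with an edge $w\to v$ from a child $w$. If it is oriented $v\to o$, pair it with an edge $v\to w$. Either move costs nothing and creates $\{o,w\}$ and $\{v,v\}$. Thus the edge is extended to a child of $v$ at rate at least $g\rho_t/50$.

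For $1\le j\le L$, let $A_j(s)$ be the conditional expectation of the number of tour edges that join $o$ to a vertex of depth $j$. Such an edge is split at rate at most $L-1$ and takes part in slow moves at rate $o(1)$. So $A_1(s)\ge Ka\rho_t/20$, and for $j<L$,
$$A_{j+1}(s+h)\ge(1-hL)A_{j+1}(s)+\frac{hK\rho_t}{50}A_j(s).$$
By induction, $A_j(s)=\Omega(a(K\rho_t)^j)$ for $t-1+(j-1)/L\le s\le t$. Finally, the expected launch rate is at least $A_L(t)D\rho_t/50=\Omega(NDp_t)$. ∎

*Proof of Proposition 9.* By Corollary 8, launches through a given outer edge have conditional expected rate at most $C_1p_t$, where $C_1=2\cdot32^{L+1}$. The factor $2$ accounts for the two orientations. Put $\delta=c_1/(6C_1)$.

Call an outer edge $\{x,z\}$ *useful* if it is even, $w_z<R$, and the sink $z$ has degree at least $4R$. Suppose that $W<\delta NR$. Then fewer than $\delta N$ sinks have $w_z\ge R$. So the number of outer edges that are not useful is at most
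$$2\delta ND+4RN+RN\le3\delta ND.$$

Let $E_t\in\mathcal F_{t-B}$ be the event that $\tau>t-B$ and $W(t-B)<\delta NR$. Let $U$ count the launches at times $t\in[t^*,t_f)$ for which $E_t$ holds and the outer edge was useful at time $t-B$. Let $E$ be the event that $\tau>t_{\max}$ and $W<\delta NR$ throughout $[t^*-B,t_f]$. By Lemma 11 and (7),
$$\mathbb EU\ge\sum_{t^*\le t<t_f}h\,(c_1-3\delta C_1)NDp_t\,\mathbb P(E_t)\ge\frac{c_1}2ND\Lambda\,\mathbb P(E).\tag{10}$$

Consider a launch through $\{x,z\}$ at time $t$ that is counted by $U$. Say that it *fails* if the first later split of an edge of type $\{o,z\}$ follows a geodesic whose outer edge is $\{x,z\}$ or was odd at time $t-B$. At most $R$ of the at least $4R$ geodesics are of this kind. The geodesics are internally disjoint, and each has $L$ interior clouds. By (R1), the split rates at these clouds agree up to a factor $1-\varepsilon$. So, given the history up to the launch, it fails with probability at most $1/3$. The number $G$ of counted launches that do not fail thus satisfies
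$$\mathbb EG\ge\tfrac23\,\mathbb EU.$$

Suppose such a launch begins an episode that is completed before $\tau$. The episode turns two even edges at $z$ into odd ones. It therefore raises $W$ by at least $1$, starting from a value below $\delta NR$. Since $W\ge0$ and the total decrease is at most $2J$, there are at most $\delta NR+2J+1$ such episodes.

Of the other counted launches, at most two occur by time $\tau$. The rest occur in $(\tau,\tau+B]$, and their expected number is $o(1)$ by (8). Hence, by (9),
$$\mathbb EG\le\delta NR+2\,\mathbb EJ+O(1)=O(ND^{1/3}).$$
Comparing with (10) gives $\mathbb P(E)=O(D^{-1/6})$.

Combining this with Lemma 10, (9) and Markov's inequality, all of the following hold with probability $1-o(1)$:

- $\tau>t_{\max}$;
- $J\le ND^{1/4}$;
- $W\ge\delta NR$ at some time in $[t^*-B,t_f]$.

During an episode, $W$ differs from its value before the episode by at most $2$. So for every $t\in[t_f,t_{\max}]$,
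$$\ell\ge W\ge\delta NR-2J-4=\Omega(ND^{1/3}).$$
Together with the bound $\ell\ge a^{3/4}$ for $t\le t_f$, this proves the proposition. ∎

## 5 Conclusion

We have shown that SA with 2-opt moves has no constant approximation guarantee for metric TSP in polynomial time, whatever the cooling schedule. Several questions remain.

Does the polynomial ratio of Theorem 2 hold for all cooling schedules? Gradualness is used only in Lemma 5, to keep every edge of the base graph well supplied while the tour first becomes short. Is there a matching upper bound, giving ratio $n^{\epsilon}$ in time $n^{f(\epsilon)}$ for every $\epsilon>0$?

The bounds of [CMRW23] for dense and bipartite graphs allow adaptively chosen temperatures. We do not know whether adaptivity or reheating helps on our instances. It would also be interesting to treat larger neighborhoods, such as 3-opt, and to decide whether SA achieves a constant ratio in the Euclidean plane.

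## References

[ACK10] D. Anderson, G. Craciun, T. Kurtz. Product-form stationary distributions for deficiency zero chemical reaction networks. *Bull. Math. Biol.*, 2010.

[AV94] D. Aldous, U. Vazirani. "Go with the winners" algorithms. *FOCS*, 1994.

[BT93] D. Bertsimas, J. Tsitsiklis. Simulated annealing. *Statistical Science*, 1993.

[Čer85] V. Černý. Thermodynamical approach to the traveling salesman problem: An efficient simulation algorithm. *J. Optim. Theory Appl.*, 1985.

[Chr76] N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical report, Carnegie Mellon University, 1976.

[CKT99] B. Chandra, H. Karloff, C. Tovey. New results on the old $k$-opt algorithm for the traveling salesman problem. *SIAM J. Comput.*, 1999.

[CMRW23] Z. Chen, D. Mikulincer, D. Reichman, A. S. Wein. Time lower bounds for the Metropolis process and simulated annealing. arXiv:2312.13554, 2023.

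[CMZ25] Z. Chen, E. Mossel, I. Zadik. Almost-linear planted cliques elude the Metropolis process. *Random Structures & Algorithms*, 2025.

[DRW22] B. Doerr, A. Rajabi, C. Witt. Simulated annealing is a polynomial-time approximation scheme for the minimum spanning tree problem. *GECCO*, 2022.

[ES63] P. Erdős, H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Univ. Halle*, 1963.

[Haj88] B. Hajek. Cooling schedules for optimal annealing. *Math. Oper. Res.*, 1988.

[HZZ20] S. Hougardy, F. Zaiser, X. Zhong. The approximation ratio of the 2-Opt heuristic for the metric traveling salesman problem. *Oper. Res. Lett.*, 2020.

[Jer92] M. Jerrum. Large cliques elude the Metropolis process. *Random Structures & Algorithms*, 1992.

[JM97] D. Johnson, L. McGeoch. The traveling salesman problem: A case study in local optimization. In *Local Search in Combinatorial Optimization*, 1997.

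[JS96] M. Jerrum, A. Sinclair. The Markov chain Monte Carlo method: An approach to approximate counting and integration. In *Approximation Algorithms for NP-hard Problems*, 1996.

[KGV83] S. Kirkpatrick, C. Gelatt, M. Vecchi. Optimization by simulated annealing. *Science*, 1983.

[Kib76] T. Kibble. Topology of cosmic domains and strings. *J. Phys. A*, 1976.

[Mee07] K. Meer. Simulated annealing versus Metropolis for a TSP instance. *Inform. Process. Lett.*, 2007.

[Sas91] G. Sasaki. The effect of the density of states on the Metropolis algorithm. *Inform. Process. Lett.*, 1991.

[SD26] D. Skachkov, Y. Dorn. Single-vertex Metropolis on minor-free graphs: A general EPTAS. arXiv:2611.22023, 2026.

[SH88] G. Sasaki, B. Hajek. The time complexity of maximum matching by simulated annealing. *J. ACM*, 1988.

[Zho20] X. Zhong. On the approximation ratio of the $k$-Opt and Lin–Kernighan algorithm for metric and graph TSP. *ESA*, 2020.

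[Zur85] W. Zurek. Cosmological experiments in superfluid helium? *Nature*, 1985.
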